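\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Hl}{\mathcal{H}_{l}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Gr}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The defect of spherical harmonics and the symmetry conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defect of a real function is the volume of its positivity set minus the
volume of its negativity set. For random spherical harmonics it tends to zero
as the degree grows, and the symmetry conjecture asks whether this is so for
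every sequence of eigenfunctions. We prove that the conjecture fails on the
round sphere $\Sp^{d}$ for every $d\ge 3$. There is even a quantum uniquely
ergodic orthonormal basis of spherical harmonics in which every member of large
even degree is positive on more than $57\%$ of the sphere. More generally, the
limiting distribution of the sign can be prescribed arbitrarily within a fixed
range. On $\Sp^{2}$, where the conjecture remains open, we find harmonics of
even degree $l$ with defect at least $\exp(-C\sqrt{\log l})$, which rules out
any polynomial rate of decay.
\end{abstract}

\maketitle

\section{Introduction}

A non-constant Laplace eigenfunction has mean zero, and at high frequency it
changes sign in every ball of radius comparable to the wavelength. It is then
natural to expect that the two signs occupy about the same volume. This paper
examines that expectation for spherical harmonics.

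Let $\Sp^{d}\subseteq\R^{d+1}$ be the unit sphere, with coordinates
$x=(x_{0},\ldots,x_{d})$ and uniform probability measure $\mu$. We write $\Hl$
for the space of real spherical harmonics of degree $l$, that is, the
restrictions to $\Sp^{d}$ of real harmonic polynomials homogeneous of degree $l$.
Its dimension is $N=N_{l}\asymp l^{d-1}$, and
\begin{equation}\label{eq:sup}
\|f\|_{\infty}\le\sqrt{N}\,\|f\|,\qquad f\in\Hl,
\end{equation}
where $\|\cdot\|$ is the norm of $L^{2}(\mu)$. The (normalised) \emph{defect} of
$f$ is
\begin{equation*}
\D(f):=\mu\{f>0\}-\mu\{f<0\}=\int_{\Sp^{d}}\sgn f\,d\mu ,
\end{equation*}
and we use the same notation on any closed manifold. Since
$f(-x)=(-1)^{l}f(x)$, the defect is zero for odd $l$. In either parity the sign
of $f$ is determined by its restriction to the hemisphere
$\Sp^{d}_{+}=\{x\in\Sp^{d}:x_{0}>0\}$.

\subsection{Background}

The defect was proposed by Blum, Gnutzmann and Smilansky \cite{BGS} as a
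statistic of quantum chaos. Marinucci and Wigman \cite{MW} showed that for the
Gaussian random harmonic of even degree $l$ on $\Sp^{2}$ it has mean zero and
variance asymptotic to $C/l^{2}$. Central limit theorems followed in \cite{MW2}
and, for all $d$, in \cite{Rossi}. Recently Muirhead and Wigman \cite{MuW} proved
that random harmonics have balanced signs simultaneously on all balls above a
logarithmic multiple of the wavelength, and put this forward as a model for
deterministic eigenfunctions.

For individual eigenfunctions $f$ on a real analytic manifold, Donnelly and
Fefferman \cite{DF} proved \emph{quasi-symmetry}: $|\D(f)|\le 1-a$, where $a>0$
depends only on the manifold. The \emph{symmetry conjecture} (see
\cite[Conjecture 1.1]{MT1} and \cite[Conjecture 1.4]{MT2}) is the stronger
assertion that
\begin{equation}\label{eq:conj}
\D(f)\longrightarrow 0
\end{equation}
as the eigenvalue tends to infinity. It is known to fail on certain flat tori
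(see Section \ref{sec:prev}). To our knowledge it has not been decided on any
round sphere of dimension at least two.

\subsection{Statement of the main results}

By an \emph{eigenbasis} we mean a family $\{f_{l,i}\}$ such that
$f_{l,1},\ldots,f_{l,N}$ is an orthonormal basis of $\Hl$ for each $l$. It is
\emph{quantum uniquely ergodic} (QUE) if, for every self-adjoint classical
pseudodifferential operator $B$ of order zero,
\begin{equation*}
\max_{i}\left|\langle Bf_{l,i},f_{l,i}\rangle-\overline{b}\right|\rightarrow 0
\qquad\text{as }l\rightarrow\infty .
\end{equation*}
Here $\overline{b}$ is the Liouville average of the principal symbol $b$ of $B$.
In particular, the measures $f_{l,i}^{2}\,d\mu$ then converge weakly to $\mu$.

\begin{theorem}\label{thm:main}
For every $d\ge 3$ there is a QUE eigenbasis on $\Sp^{d}$ such that, as
$l\rightarrow\infty$ along even integers,
\begin{equation*}
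\max_{i}\left|\D(f_{l,i})-\sigma_{0}\right|\rightarrow 0,
\end{equation*}
where $\sigma_{0}>0.155$ is an absolute constant.
\end{theorem}

The constant $\sigma_{0}$ is the absolute value of the defect of a hexagonal
plane wave; it is given by an integral in Lemma \ref{lem:hex}. Thus
\eqref{eq:conj} fails on $\Sp^{d}$, $d\ge3$. It cannot be rescued by passing to a
subsequence of density one in a given eigenbasis, nor by assuming quantum unique
ergodicity.

Theorem \ref{thm:main} is a special case of the following result, which covers
both parities. It says that any imbalance available on a flat torus of dimension
$d-1$ can be reproduced on $\Sp^{d}$, and modulated at will.

\begin{theorem}\label{thm:general}
Let $d\ge 3$, let $G$ be a non-constant real Laplace eigenfunction on a flat
torus of dimension $d-1$, and put $\sigma=|\D(G)|$. For every measurable function
$s:\Sp^{d}_{+}\rightarrow[-\sigma,\sigma]$ there is a QUE eigenbasis on $\Sp^{d}$
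such that, for all $\psi\in L^{1}(\Sp^{d}_{+})$,
\begin{equation*}
\max_{i}\bigg|\int_{\Sp^{d}_{+}}(\sgn f_{l,i}-s)\,\psi\,d\mu\bigg|\rightarrow 0
\qquad\text{as }l\rightarrow\infty .
\end{equation*}
\end{theorem}

We are not able to decide \eqref{eq:conj} on $\Sp^{2}$. We show, however, that
the order of magnitude $1/l$ of the random defect is very far from the extremal
one: if \eqref{eq:conj} holds, the decay is slower than any power of $l$.

\begin{theorem}\label{thm:S2}
There is a constant $C$ such that for every sufficiently large even $l$ some
spherical harmonic $f$ of degree $l$ on $\Sp^{2}$ satisfies
\begin{equation*}
\D(f)\ge\exp\big(-C\sqrt{\log l}\,\big).
\end{equation*}
\end{theorem}

\subsection{Previous work}\label{sec:prev}

The results closest to ours concern tori. Mart\'{\i}nez and Torres de Lizaur
\cite{MT1} observed that \eqref{eq:conj} holds on the standard two-dimensional
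torus, and gave a computer-assisted counterexample on standard tori of higher
dimension. Kurlberg, Wigman and Yesha \cite{KWY} found an eigenfunction with
non-zero defect on the hexagonal torus; we borrow this hexagonal pattern. On a
torus one such eigenfunction suffices, because its dilates are again
eigenfunctions. This mechanism is not available on the sphere.

On $\Sp^{2}$, \eqref{eq:conj} was verified for the standard basis in \cite{MT2}.
Nazarov, Polterovich and Sodin \cite{NPS} constructed harmonics with strongly
unbalanced sign on shrinking caps. Beiner and Verreault \cite{BV}, answering a
question from \cite{JN}, showed that the positive and negative parts of zonal
harmonics have asymptotically different $L^{p}$ norms for $p\ge 6$. Both
phenomena take place on sets of vanishing measure.

Several of our tools have well-known precedents. Waves of complex frequency,
localised by a convex exponential weight, go back to H\"{o}rmander's work on
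Carleman estimates \cite{Hor}. As we understand it, they also underlie the recent
counterexamples \cite{OAI} to Yau's nodal upper bound, in which the metric is
chosen as part of the construction; our metric is fixed. Lemma \ref{lem:spectral}
is an estimate of Combes--Thomas type \cite{CT}, and Lemma \ref{lem:naimark} is a
variant of Naimark's dilation theorem. The use of random bases to obtain quantum
ergodicity is due to Zelditch \cite{Zel} and VanderKam \cite{VdK}.

\subsection{Overview of the paper}

Section \ref{sec:ideas} explains the ideas of the construction, and Section
\ref{sec:discussion} comments on its scope. In Section \ref{sec:proof} we deduce
Theorems \ref{thm:main} and \ref{thm:general} from two propositions, which are
proved in Sections \ref{sec:pattern} and \ref{sec:decomp}. Section \ref{sec:S2},
which is independent of the rest, contains the proof of Theorem \ref{thm:S2}.
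Throughout, $C,c>0$ denote constants independent of $l$ that may change from line
to line.

\section{On the proof of Theorem \ref{thm:general}}\label{sec:ideas}

The first task is to find a single harmonic with the required sign distribution.
Zonal harmonics oscillate like plane waves near their equator. By adding a few of
them we get a harmonic polynomial $g$ on $\R^{d}$ that imitates $G$ on a cap of
$\Sp^{d-1}$ of radius $l^{-3/8}$. We need to glue many such caps together without
interference.

If $L:\R^{d+1}\rightarrow\R^{d}$ is a multiple of an orthogonal projection, then
$g(Lx)$ is again harmonic, and its size is essentially at most $|Lx|^{l}$. The
set $\{|Lx|\le 1\}$ is a round cylinder. Now consider the ellipsoid
\begin{equation}\label{eq:kappa}
\|x\|_{\kappa}^{2}:=\kappa x_{0}^{2}+x_{1}^{2}+\cdots+x_{d}^{2}\le 1,
\qquad 0<\kappa<1 .
\end{equation}
For every $p\in\Sp^{d}_{+}$ there is a round cylinder $\{|L_{p}x|\le1\}$ that
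contains this ellipsoid and touches it only in the directions $\pm p$. Hence,
\emph{relative to the common envelope} $\|x\|_{\kappa}^{l}$, the harmonic
$g(L_{p}x)$ is concentrated within distance about $l^{-1/2}$ of $\pm p$. This is
so even though its absolute size is greatest far from $p$. We sum such functions
over a net of points $p$ whose mesh lies between $l^{-1/2}$ and $l^{-3/8}$. At
most points of the sphere one summand then dominates all the others, and it
displays the pattern of $G$ there.

The second task is to pass from one harmonic $F$ to a whole basis. By taking
$\kappa$ close to $1$ we can arrange that $F$ exceeds, on most of the sphere, any
prescribed exponentially small fraction of its maximum. On the other hand, we
show that $\Hl$ has an orthonormal basis each member of which is exponentially
small outside a set of small measure. A very small rotation of this basis in the
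direction of $F$ has no effect on the distribution of mass, but imposes the sign
of $F$ on every member.

\section{Discussion}\label{sec:discussion}

Our eigenfunctions tend to zero in measure. Their mass is carried by many thin,
well distributed tubes, while the defect is decided in the region between the
tubes. This is how equidistribution of mass and imbalance of sign coexist. Such
functions do not follow Berry's random wave model locally, and our results do not
contradict the expectation that eigenfunctions of chaotic manifolds are
sign-balanced. They show that a proof of this must use more than quantum unique
ergodicity.

The range of $s$ in Theorem \ref{thm:general} cannot be all of $[-1,1]$, by
\cite{DF}. In high dimension it can be made larger than
$[-\sigma_{0},\sigma_{0}]$. For instance, take
\begin{equation*}
G(y)=\Big(\sum_{j<d}\cos y_{j}\Big)^{2}-\sum_{j<d}\cos^{2}y_{j}
=\sum_{j\ne k}\cos y_{j}\cos y_{k}.
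\end{equation*}
By the central limit theorem and the law of large numbers, as
$d\rightarrow\infty$ the proportion of the torus on which $G<0$ tends to
$\Pr\{|Z|<1\}=0.682\ldots$, with $Z$ standard Gaussian. So for large $d$ one may
replace $57\%$ by $68\%$. We do not know the optimal value in any dimension.

For $d=2$ the gluing procedure only has access to eigenfunctions of the circle,
which have zero defect. Theorem \ref{thm:S2} comes from a different source. The
phases of $K$ zonal harmonics, with poles at the vertices of a regular $K$-gon on
the equator, sum to zero up to an error of order $K$ at the north pole. For odd
$K$ this resonance biases the sign by about $e^{-CK}$ on a cap of radius about
$l^{-1/K}$, and the best choice is $K\approx\sqrt{\log l}$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

We begin with the pattern used in Theorem \ref{thm:main}. Let
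$\omega_{1},\omega_{2}\in\R^{d-1}$ be unit vectors with
$\omega_{1}\cdot\omega_{2}=1/2$, so that $\omega_{1}-\omega_{2}$ is also a unit
vector. Then
\begin{equation*}
G_{0}(y)=\cos(\omega_{1}\cdot y)+\cos(\omega_{2}\cdot y)
+\cos((\omega_{1}-\omega_{2})\cdot y)
\end{equation*}
is an eigenfunction on a flat torus of dimension $d-1$.

\begin{lemma}\label{lem:hex}
We have $\D(G_{0})=-\sigma_{0}$, where
\begin{equation*}
\sigma_{0}=\frac{4}{\pi^{2}}\int_{0}^{\pi/4}
\left(\arcsin\min\left\{1,\frac{\cos2\alpha}{2\sin\alpha}\right\}
-\arcsin\frac{\cos2\alpha}{2\cos\alpha}\right)d\alpha
\ge\frac{2(\sqrt3-1)}{3\pi}>0.155 .
\end{equation*}
\end{lemma}

The proof is given at the end of this section. The two tasks described in Section
\ref{sec:ideas} are carried out by the following propositions.

\begin{proposition}\label{prop:pattern}
Let $d$, $G$, $\sigma$ be as in Theorem \ref{thm:general}, let
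$s:\Sp^{d}_{+}\rightarrow[-\sigma,\sigma]$ be continuous, and let $0<\kappa<1$.
There exist $F_{l}\in\Hl$ with $\|F_{l}\|_{\infty}\le1$ such that, as
$l\rightarrow\infty$,
\begin{equation*}
\mu\{|F_{l}|\le\kappa^{l}\}\rightarrow0
\quad\text{and}\quad
\int_{\Sp^{d}_{+}}(\sgn F_{l}-s)\,\psi\,d\mu\rightarrow0
\quad\text{for all }\psi\in L^{1}(\Sp^{d}_{+}).
\end{equation*}
\end{proposition}

\begin{proposition}\label{prop:decomp}
Let $d\ge2$ and $\epsilon>0$, and let $B_{1},\ldots,B_{n}$ be self-adjoint
classical pseudodifferential operators of order zero. There exist $K$ and $c>0$
with the following property. For all large $l$ there are an orthogonal
decomposition $\Hl=E_{1}\oplus\cdots\oplus E_{K}$, with projections $P_{k}$, and
sets $Z_{0},\ldots,Z_{K}\subseteq\Sp^{d}$ of measure at most $\epsilon$, such
that:
\begin{enumerate}
\item[(i)] $\dim E_{k}\ge cN$, and
$|\tr(P_{k}B_{j})/\dim E_{k}-\overline{b}_{j}|\le\epsilon$ for all $j,k$;
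\item[(ii)] $|v(x)|\le e^{-cl}\|v\|$ for all $v\in E_{k}$ and $x\notin Z_{k}$;
\item[(iii)] some $w\in\Hl$ satisfies $\|w\|\le K$, $\|P_{k}w\|\ge c$ for all
$k$, and $|w(x)|\le e^{-cl}$ for $x\notin Z_{0}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:general} assuming Propositions
\ref{prop:pattern} and \ref{prop:decomp}]
Choose functions $\psi_{1},\psi_{2},\ldots$ bounded by $1$ whose span is dense in
$L^{1}(\Sp^{d}_{+})$. Choose self-adjoint operators $B_{1},B_{2},\ldots$ of order
zero whose symbols are uniformly dense among the real continuous functions on the
unit cosphere bundle. Recall that
$\limsup_{l}\|B|_{\Hl}\|\le\sup|b|$ for any $B$ of order zero. It is therefore
enough to test the conclusions of the theorem on the $\psi_{j}$ and the $B_{j}$.
By a diagonal argument, it suffices to prove the following for each fixed $n$ and
$\epsilon=1/n$: for all large $l$, there is an orthonormal basis of $\Hl$ every
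member $f$ of which satisfies
\begin{equation}\label{eq:goal}
|\langle B_{j}f,f\rangle-\overline{b}_{j}|\le3\epsilon,\qquad
\bigg|\int_{\Sp^{d}_{+}}(\sgn f-s)\psi_{j}\,d\mu\bigg|\le6\epsilon,
\qquad j\le n.
\end{equation}

Apply Proposition \ref{prop:decomp}, and keep its constant $c$ fixed for the rest
of the proof. In each $E_{k}$ choose a Haar-random orthonormal basis. Each basis
vector $e$ is uniformly distributed on the unit sphere of $E_{k}$, whose
dimension is at least $cN$. By L\'{e}vy's concentration inequality \cite{Led},
$\langle B_{j}e,e\rangle$ is within $\epsilon$ of its mean
$\tr(P_{k}B_{j})/\dim E_{k}$, except with probability exponentially small in $N$.
Since $\|P_{k}w\|\ge c$, we also have
$\Pr\{|\langle e,w\rangle|<N^{-2}\}=O(N^{-3/2})$. A union bound over the $N$
vectors, followed by changes of sign, gives an orthonormal basis of $\Hl$ each
member of which lies in some $E_{k}$ and satisfies
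\begin{equation}\label{eq:e}
|\langle B_{j}e,e\rangle-\overline{b}_{j}|\le2\epsilon\quad(j\le n),
\qquad\langle e,w\rangle\ge N^{-2}.
\end{equation}

Let $F=F_{l}$ be given by Proposition \ref{prop:pattern} with $\kappa=e^{-c/4}$,
applied to a continuous function with values in $[-\sigma,\sigma]$ that is within
$\epsilon$ of $s$ in $L^{1}$. Put $t=e^{-cl/2}$, and define an operator on $\Hl$
by
\begin{equation*}
Xv=\langle v,w\rangle F-\langle v,F\rangle w .
\end{equation*}
It is antisymmetric and $\|X\|\le2K$. Hence the vectors $f=\exp(tX)e$ form an
orthonormal basis of $\Hl$. Since $\|f-e\|=O(t)$, the first inequality in
\eqref{eq:goal} follows from \eqref{eq:e}.

By \eqref{eq:sup}, $\|f-e-tXe\|_{\infty}=O(\sqrt{N}t^{2})$. If $e\in E_{k}$ and
$x\notin Z_{0}\cup Z_{k}$, then $|e(x)|\le t^{2}$ and $|w(x)|\le t^{2}$, so that
\begin{equation*}
f(x)=t\left(\langle e,w\rangle F(x)+O(\sqrt{N}\,t)\right).
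\end{equation*}
If in addition $|F(x)|>\kappa^{l}=\sqrt{t}$, then by \eqref{eq:e} the first term
dominates, and $\sgn f(x)=\sgn F(x)$. Thus $f$ and $F$ have the same sign outside
a set of measure $2\epsilon+o(1)$, uniformly over the basis. The integral in
\eqref{eq:goal} is therefore at most $5\epsilon+o(1)$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} with $G=G_{0}$, $s\equiv\sigma_{0}$ and
$\psi\equiv1$. For even $l$ we have $\D(f)=2\int_{\Sp^{d}_{+}}\sgn f\,d\mu$, and
the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hex}]
For $y$ uniform on the torus, the angles $\theta_{j}=\omega_{j}\cdot y$ are
independent and uniform, and $3+2G_{0}=|1+e^{i\theta_{1}}+e^{i\theta_{2}}|^{2}$.
Write $|1+e^{i\theta_{1}}|=2\cos\alpha$, so that $\alpha$ is uniform on
$[0,\pi/2]$. Then $G_{0}=\cos2\alpha+2\cos\alpha\cos\theta$, where $\theta$ is a
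uniform angle independent of $\alpha$. The conditional mean of $\sgn G_{0}$ given
$\alpha$ is thus $\frac{2}{\pi}\arcsin\frac{\cos2\alpha}{2\cos\alpha}$, with the
argument truncated to $[-1,1]$. Integrating, and substituting
$\alpha\mapsto\pi/2-\alpha$ on $[\pi/4,\pi/2]$, gives the formula for
$\sigma_{0}$.

The integrand in that formula is nonnegative, and the subtracted arcsine is at
most $\pi/6$. For $0<\alpha\le(\sqrt3-1)/2$ we have
$\cos2\alpha\ge2\sin\alpha$, so the integrand is at least $\pi/3$ there. This
gives the lower bound.
\end{proof}

\section{A harmonic with prescribed sign distribution}\label{sec:pattern}

In this section we prove Proposition \ref{prop:pattern}; constants may depend on
$d$, $G$ and $\kappa$. After rescaling the torus $\T$ and possibly replacing $G$
by $-G$, we may assume that $\D(G)=\sigma$ and that $G$, viewed as a periodic
function on $\R^{d-1}$, is a finite sum
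\begin{equation*}
G(y)=\sum_{j}a_{j}\cos(\omega_{j}\cdot y+\theta_{j}),\qquad|\omega_{j}|=1 .
\end{equation*}
Put $\nu=(d-2)/2>0$.

\begin{lemma}\label{lem:local}
For each $l\ge1$ and $Y\in\T$ there is a real harmonic polynomial $g_{l,Y}$ on
$\R\times\R^{d-1}$, homogeneous of degree $l$ and measurable in $Y$, such that
$|g_{l,Y}(z)|\le Cl^{\nu}|z|^{l}$ for all $z$, and
\begin{equation*}
g_{l,Y}(1,y)=(1+|y|^{2})^{l/2}\left(G(ly+Y)+O(l^{-1/8})\right)
\qquad\text{for }|y|\le l^{-3/8}.
\end{equation*}
The bounds are uniform in $Y$.
\end{lemma}

\begin{proof}
We use Darboux's formula and the standard supremum bound for Jacobi polynomials
\cite[Theorems 8.21.8 and 7.32.1]{Sz}. They show that a suitable multiple $R_{l}$
of the Gegenbauer polynomial $C_{l}^{(\nu)}$ satisfies $|R_{l}|\le Cl^{\nu}$ on
$[-1,1]$ and
\begin{equation*}
R_{l}(\sin\tau)=(\cos\tau)^{-\nu}\cos\left((l+\nu)\tau-l\pi/2\right)+O(1/l),
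\qquad|\tau|\le1 .
\end{equation*}
For a unit vector $q\in\R^{d}$, the function $|z|^{l}R_{l}(z\cdot q/|z|)$ is a
harmonic polynomial. Choose $\beta_{j}\in[0,2\pi)$ congruent to
$\theta_{j}+\omega_{j}\cdot Y+l\pi/2$ modulo $2\pi$, and set
\begin{equation*}
q_{j}=\left(\sin(\beta_{j}/l),\,\cos(\beta_{j}/l)\,\omega_{j}\right),\qquad
g_{l,Y}(z)=|z|^{l}\sum_{j}a_{j}R_{l}(z\cdot q_{j}/|z|).
\end{equation*}
For $z=(1,y)$ with $|y|\le l^{-3/8}$ we have
$\arcsin(z\cdot q_{j}/|z|)=\omega_{j}\cdot y+\beta_{j}/l+O(l^{-9/8})$, and the
lemma follows.
\end{proof}

Next we construct the cylinders circumscribed about the ellipsoid
\eqref{eq:kappa}.

\begin{lemma}\label{lem:cylinder}
For each $p\in\Sp^{d}_{+}$ there is a linear map
$L_{p}:\R^{d+1}\rightarrow\R\times\R^{d-1}$, whose rows are orthogonal and have a
common length at most $1$, such that $L_{p}p=(\|p\|_{\kappa},0)$ and
\begin{equation}\label{eq:cylinder}
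c\,p_{0}^{2}\min\{|x-p|,x_{0}\}^{2}\le
1-\frac{|L_{p}x|^{2}}{\|x\|_{\kappa}^{2}}\le C|x-p|^{2},
\qquad x\in\Sp^{d}_{+}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=(\kappa p_{0},p_{1},\ldots,p_{d})/\|p\|_{\kappa}$. Then
\begin{equation*}
1-|\xi|^{2}=\kappa(1-\kappa)p_{0}^{2}/\|p\|_{\kappa}^{2}\ge\kappa(1-\kappa)p_{0}^{2}.
\end{equation*}
Let $V$ be a two-dimensional subspace containing $p$ and the $x_{0}$-axis; it
also contains $\xi$. Identify $W=V^{\perp}$ isometrically with $\R^{d-1}$, write
$x=x_{V}+x_{W}$, and set
\begin{equation*}
L_{p}x=(\xi\cdot x,\ |\xi|\,x_{W}).
\end{equation*}
The rows are orthogonal of length $|\xi|$, and $L_{p}p=(\|p\|_{\kappa},0)$.

We have $\|x\|_{\kappa}^{2}=\|x_{V}\|_{\kappa}^{2}+|x_{W}|^{2}$. Also,
$\xi\cdot x$ is the scalar product of $x_{V}$ with $p/\|p\|_{\kappa}$ in the
metric \eqref{eq:kappa}. Hence
\begin{equation*}
\|x\|_{\kappa}^{2}-|L_{p}x|^{2}
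=\min_{t\in\R}\|x_{V}-tp\|_{\kappa}^{2}+(1-|\xi|^{2})|x_{W}|^{2}.
\end{equation*}
This lies between $\kappa(1-\kappa)p_{0}^{2}\dist(x,\R p)^{2}$ and
$\dist(x,\R p)^{2}$. To conclude, note that $\kappa\le\|x\|_{\kappa}^{2}\le1$,
that $\dist(x,\R p)$ is comparable to $\min\{|x-p|,|x+p|\}$, and that
$|x+p|\ge x_{0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pattern}]
Put $\delta=l^{-2/5}$ and $h=l\delta^{2}=l^{1/5}$. Let $\mathcal{P}$ be a maximal
$\delta$-separated subset of $\{p\in\Sp^{d}:p_{0}\ge1/\log l\}$; it has
$O(l^{d})$ points. To each $p\in\mathcal{P}$ attach three random variables, all
of them independent:
\begin{itemize}
\item a weight $u_{p}$, uniform on $[0,h]$;
\item a translation $Y_{p}$, uniform on $\T$;
\item a sign $\varepsilon_{p}=\pm1$ with mean $s(p)/\sigma$ (mean zero if
$\sigma=0$).
\end{itemize}
Define
\begin{equation}\label{eq:F}
F(x)=e^{-2h}\sum_{p\in\mathcal{P}}\varepsilon_{p}e^{u_{p}}g_{l,Y_{p}}(L_{p}x).
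\end{equation}
The rows of $L_{p}$ are orthogonal and of equal length, so each summand is
harmonic, and $F\in\Hl$. For large $l$ we have
$\|F\|_{\infty}\le Cl^{d+\nu}e^{-h}\le1$.

Fix $x\in\Sp^{d}_{+}$, let $l$ be large in terms of $x$, and set
\begin{equation*}
\lambda_{p}=u_{p}+l\log\left(|L_{p}x|/\|x\|_{\kappa}\right).
\end{equation*}
By Lemma \ref{lem:local}, the summand in \eqref{eq:F} indexed by $p$ is at most
$Cl^{\nu}\|x\|_{\kappa}^{l}e^{\lambda_{p}}$ in absolute value. Some
$p\in\mathcal{P}$ lies within $\delta$ of $x$, and for this point
\eqref{eq:cylinder} gives $\lambda_{p}\ge-Ch$. Call $p$ \emph{near} $x$ if
$|x-p|\le\delta\log^{2}l$. If $p$ is not near $x$, then by \eqref{eq:cylinder}
\begin{equation*}
\lambda_{p}\le h-c\,l\,(\log l)^{-2}(\delta\log^{2}l)^{2}=h(1-c\log^{2}l).
\end{equation*}
There are $O(\log^{2d}l)$ points near $x$. For any two of them, $p\ne p'$, the
probability that $|\lambda_{p}-\lambda_{p'}|\le\sqrt{h}$ is at most $2/\sqrt{h}$.
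Hence, on an event of probability $1-o(1)$ that depends only on the weights,
there is a point $p=p(x)$ near $x$ such that
\begin{equation*}
\lambda_{p}\ge-Ch,\qquad\lambda_{p'}\le\lambda_{p}-\sqrt{h}
\quad\text{for all }p'\ne p .
\end{equation*}

Since $L_{p}p=(\|p\|_{\kappa},0)$, the vector $L_{p}x$ is a positive multiple of
$(1,y)$, where $|y|\le C\delta\log^{2}l\le l^{-3/8}$. We apply Lemma
\ref{lem:local} to the summand indexed by $p$. The other summands have total
relative size $O(l^{d+\nu}e^{-\sqrt{h}})$, so we obtain
\begin{equation}\label{eq:dominant}
F(x)=\|x\|_{\kappa}^{l}\,e^{\lambda_{p}-2h}
\left(\varepsilon_{p}G(ly+Y_{p})+O(l^{-1/8})\right).
\end{equation}

Now condition on the weights. Then $p$ and $y$ are fixed, and $ly+Y_{p}$ is
uniform on $\T$. The zero set of $G$ is null, so $|G(ly+Y_{p})|\ge1/\log l$ with
probability $1-o(1)$. In that case \eqref{eq:dominant} and the inequality
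$\|x\|_{\kappa}^{2}\ge\kappa$ give
\begin{equation*}
|F(x)|>\kappa^{l},\qquad\sgn F(x)=\varepsilon_{p}\sgn G(ly+Y_{p}).
\end{equation*}
The last expression has conditional mean $s(p)=s(x)+o(1)$. If $x'\ne x$ is
another point of $\Sp^{d}_{+}$, then for large $l$ no point is near both $x$ and
$x'$. The corresponding expressions for $x$ and $x'$ are then conditionally
independent. We have shown that
\begin{equation*}
\Pr\{|F(x)|\le\kappa^{l}\}\rightarrow0,\qquad
\E\left[(\sgn F(x)-s(x))(\sgn F(x')-s(x'))\right]\rightarrow0 .
\end{equation*}

Let $\psi_{1},\psi_{2},\ldots$ be bounded by $1$, with dense span in
$L^{1}(\Sp^{d}_{+})$. By dominated convergence and the parity of $F$, the
expectation of
\begin{equation*}
\mu\{|F|\le\kappa^{l}\}+\sum_{j\ge1}2^{-j}
\bigg|\int_{\Sp^{d}_{+}}(\sgn F-s)\psi_{j}\,d\mu\bigg|
\end{equation*}
tends to zero. We take for $F_{l}$ any realisation of $F$ for which this quantity
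does not exceed its expectation.
\end{proof}

\section{Localised decompositions of the eigenspaces}\label{sec:decomp}

We now prove Proposition \ref{prop:decomp}. An oriented great circle is a unit
bivector $\gamma=\xi\wedge\eta$, where $\xi,\eta\in\R^{d+1}$ are orthonormal. Let
$\Gr$ be the compact connected manifold of unoriented great circles, equipped
with the Hausdorff distance and the invariant probability measure $m$. We
identify subsets of $\Gr$ with sets of bivectors invariant under
$\gamma\mapsto-\gamma$, and integrate over both orientations with equal weight.

The \emph{Gaussian beam} $\varphi_{\gamma}$ is the multiple of
$((\xi+i\eta)\cdot x)^{l}$ of unit norm. It is defined up to a phase, and
$\varphi_{-\gamma}=\overline{\varphi_{\gamma}}$. By \eqref{eq:sup},
\begin{equation}\label{eq:beam}
|\varphi_{\gamma}(x)|\le\sqrt{N}\cos^{l}\dist(x,\gamma).
\end{equation}
For $A\subseteq\Gr$ define
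\begin{equation*}
T(A)v=N\int_{A}\langle v,\varphi_{\gamma}\rangle\varphi_{\gamma}\,dm(\gamma).
\end{equation*}
This is a real, positive semi-definite operator on $\Hl$ with trace $Nm(A)$. By
Schur's lemma, $T(\Gr)=I$.

We also recall the standard fact (see \cite{JZ}) that for $B$ of order zero,
$\langle B\varphi_{\gamma},\varphi_{\gamma}\rangle$ converges, uniformly in
$\gamma$, to the mean of the symbol $b$ along the oriented geodesic $\gamma$. Let
$\widehat{b}$ be the average of this mean over the two orientations. It is a
continuous function on $\Gr$ with integral $\overline{b}$, and
\begin{equation}\label{eq:trace}
N^{-1}\tr(T(A)B)\rightarrow\int_{A}\widehat{b}\,dm .
\end{equation}

The first lemma gives subspaces of essentially the right dimension that are
localised with exponential accuracy.

\begin{lemma}\label{lem:spectral}
Let $A\subseteq U\subseteq\Gr$, with $A$ compact and $U$ open. There is $c>0$
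such that for all large $l$ there is a subspace $V\subseteq\Hl$ whose orthogonal
projection $\Pi$ (extended to complex functions) satisfies
\begin{equation}\label{eq:inout}
\|\varphi_{\gamma}-\Pi\varphi_{\gamma}\|\le e^{-cl}\quad(\gamma\in A),\qquad
\|\Pi\varphi_{\gamma}\|\le e^{-cl}\quad(\gamma\notin U).
\end{equation}
Moreover, $\dim V\le Nm(U)+o(1)$. If $x$ is at distance at least $\rho$ from
every circle in $U$, then
\begin{equation}\label{eq:Vsmall}
|v(x)|\le N^{3/2}(\cos^{l}\rho+e^{-cl})\|v\|,\qquad v\in V .
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha=(a,b)$ with $0\le a<b\le d$, let $\gamma_{\alpha}$ be the
corresponding coordinate of the bivector $\gamma$, and let
\begin{equation*}
J_{\alpha}=\frac{1}{il}\left(x_{a}\partial_{b}-x_{b}\partial_{a}\right),\qquad
J_{\gamma}=\sum_{\alpha}\gamma_{\alpha}J_{\alpha}.
\end{equation*}
These are self-adjoint operators of norm at most $1$ on the complexification of
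$\Hl$, and
\begin{equation*}
\sum_{\alpha}J_{\alpha}^{2}=1+\frac{d-1}{l},\qquad
\sum_{\alpha}\gamma_{\alpha}^{2}=1,\qquad
J_{\gamma}\varphi_{\gamma}=\varphi_{\gamma}.
\end{equation*}
Fix $\gamma$, and let $\mathcal{F}_{j}$ be the sum of the eigenspaces of
$J_{\gamma}$ with eigenvalue at least $1-j/l$. The generator of rotations in a
plane acts on $\mathfrak{so}(d+1)$ with eigenvalues $0,\pm i$. Hence
$J_{\alpha}\mathcal{F}_{j}\subseteq\mathcal{F}_{j+1}$. For a unit vector
$v\in\mathcal{F}_{j}$ we have
\begin{equation}\label{eq:casimir}
\sum_{\alpha}\|(J_{\alpha}-\gamma_{\alpha})v\|^{2}
=2+\frac{d-1}{l}-2\langle J_{\gamma}v,v\rangle\le\frac{2j+d-1}{l}.
\end{equation}

By the Stone--Weierstrass theorem there is an even real polynomial $P$ in the
variables $\gamma_{\alpha}$ with $P\ge1$ on $A$ and $P\le0$ on
$\Gr\setminus U$. Let $r$ be its degree. Define $\widehat{P}$ by substituting
$J_{\alpha}$ for $\gamma_{\alpha}$ in each monomial and averaging over the
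orderings of the factors. This operator is self-adjoint, and it is real because
$P$ is even. We let $V\subseteq\Hl$ be the sum of its eigenspaces with eigenvalue
at least $1/2$.

The operator $\widehat{P}-P(\gamma)$ maps $\mathcal{F}_{j}$ into
$\mathcal{F}_{j+r}$. The identity
\begin{equation*}
J_{\alpha_{1}}\cdots J_{\alpha_{k}}-\gamma_{\alpha_{1}}\cdots\gamma_{\alpha_{k}}
=\sum_{n=1}^{k}J_{\alpha_{1}}\cdots J_{\alpha_{n-1}}
(J_{\alpha_{n}}-\gamma_{\alpha_{n}})\gamma_{\alpha_{n+1}}\cdots\gamma_{\alpha_{k}}
\end{equation*}
and \eqref{eq:casimir} show that its norm on $\mathcal{F}_{j}$ is at most
$C\sqrt{(j+1)/l}$, uniformly in $\gamma$. Since
$\varphi_{\gamma}\in\mathcal{F}_{0}$, it follows that
\begin{equation*}
\|(\widehat{P}-P(\gamma))^{n}\varphi_{\gamma}\|
\le\Big(C\sqrt{(rn+1)/l}\Big)^{n}\le4^{-n}
\end{equation*}
for $n=\lfloor\theta l\rfloor$, if $\theta>0$ is a small enough constant. So the
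component of $\varphi_{\gamma}$ along the eigenvalues at distance at least $1/2$
from $P(\gamma)$ has norm at most $2^{-n}$. This proves \eqref{eq:inout}.

Finally, $T(\Gr)=I$ gives
\begin{equation*}
\dim V=N\int_{\Gr}\|\Pi\varphi_{\gamma}\|^{2}dm,\qquad
v(x)=N\int_{\Gr}\langle v,\Pi\varphi_{\gamma}\rangle\varphi_{\gamma}(x)\,dm
\quad(v\in V).
\end{equation*}
The remaining claims follow on splitting these integrals into $U$ and its
complement, and using \eqref{eq:beam} and \eqref{eq:inout}.
\end{proof}

The second lemma turns overlapping subspaces into an exact orthogonal
decomposition, at the cost of adding to each of them a common reservoir $V_{0}$.
We write $\|\cdot\|_{1}$ for the trace norm.

\begin{lemma}\label{lem:naimark}
Let $V_{0},\ldots,V_{K}$ be subspaces of a Euclidean space $H$ of dimension $N$,
with projections $\Pi_{k}$, and suppose that $\sum_{k\ge1}\dim V_{k}\le N$. Put
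$Q=I-\Pi_{0}$. Let $T_{1},\ldots,T_{K}$ be symmetric operators such that
\begin{equation*}
0\le T_{k}\le\Pi_{k},\qquad
\Big\|Q\Big(\sum_{k\ge1}T_{k}\Big)Q-Q\Big\|\le\eta<1 .
\end{equation*}
Then there is an orthogonal decomposition $H=E_{1}\oplus\cdots\oplus E_{K}$, with
projections $P_{k}$, such that
\begin{equation*}
\|P_{k}-T_{k}\|_{1}\le4\dim V_{0}+2N\eta .
\end{equation*}
Moreover, each unit vector of $E_{k}$ is within $\eta$ of a sum $v_{k}+v_{0}$,
where $v_{k}\in V_{k}$ and $v_{0}\in V_{0}$ have norm at most $2$.
\end{lemma}

\begin{proof}
Write $\R^{N}=\R^{n_{1}}\oplus\cdots\oplus\R^{n_{K}}$ with $n_{k}\ge\dim V_{k}$.
Choose $M_{k}:\R^{n_{k}}\rightarrow V_{k}$ with $M_{k}M_{k}^{*}=T_{k}$; then
$\|M_{k}\|\le1$. Consider the map
$M=(QM_{1},\ldots,QM_{K}):\R^{N}\rightarrow V_{0}^{\perp}$. By assumption
$MM^{*}$ is within $\eta$ of the identity of $V_{0}^{\perp}$. Therefore
$O'=(MM^{*})^{-1/2}M$ is a partial isometry onto $V_{0}^{\perp}$, and
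$\|O'-M\|\le\eta$.

The kernel of $O'$ has dimension $\dim V_{0}$. Let $O''$ map this kernel
isometrically onto $V_{0}$ and vanish on its orthogonal complement. Then
$O=O'+O''$ is an isometry of $\R^{N}$ onto $H$, and we set
$E_{k}=O(\R^{n_{k}})$. The restriction $O_{k}$ of $O$ to $\R^{n_{k}}$ is
\begin{equation*}
O_{k}=M_{k}+(O''-\Pi_{0}M_{k})+(O'-M).
\end{equation*}
The middle term has range in $V_{0}$ and norm at most $2$, and the last term has
norm at most $\eta$. This proves the claim about unit vectors. It also gives
$\|O_{k}-M_{k}\|_{1}\le2\dim V_{0}+N\eta$, and the trace bound follows because
$P_{k}=O_{k}O_{k}^{*}$ and $T_{k}=M_{k}M_{k}^{*}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decomp}]
We first partition $\Gr$ into sets that are well distributed but sweep out little
volume. All pieces below have positive measure and null boundary, and partitions
are understood up to null sets.

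Partition $\Gr$ into pieces $C_{1},\ldots,C_{q}$ on each of which every
$\widehat{b}_{j}$ oscillates by at most $\epsilon/2$. Choose $\rho>0$ so small
that the $3\rho$-neighbourhood of a great circle has $\mu$-measure at most
$\epsilon/(q+1)$. Subdivide each $C_{i}$ into finitely many pieces $C_{i,a}$ of
diameter at most $\rho$, and put $\pi_{i,a}=m(C_{i,a})/m(C_{i})$. For a
multi-index $k=(a_{1},\ldots,a_{q})$ let $\pi_{k}=\prod_{i}\pi_{i,a_{i}}$.

The sum of $\pi_{k}$ over all $k$ with $a_{i}=a$ equals $\pi_{i,a}$. So we may cut
$C_{i,a}$ into pieces $C_{i}^{k}$ of measure $\pi_{k}m(C_{i})$, indexed by those
$k$; for instance, we can cut along level sets of a non-constant real analytic
function. Set $A_{k}=\bigcup_{i}C_{i}^{k}$, and relabel the multi-indices as
$1,\ldots,K$. The sets $A_{k}$ partition $\Gr$, and each is a union of $q$ sets
of diameter at most $\rho$. Since $m(A_{k}\cap C_{i})=\pi_{k}m(C_{i})$, we have
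\begin{equation}\label{eq:equi}
m(A_{k})=\pi_{k},\qquad
\bigg|\frac{1}{\pi_{k}}\int_{A_{k}}\widehat{b}_{j}\,dm-\overline{b}_{j}\bigg|
\le\frac{\epsilon}{2}.
\end{equation}

Let $\tau>0$ be small, to be fixed below. Choose a compact piece $A_{0}$ of
diameter at most $\rho$ and an open set $U_{0}\supseteq A_{0}$ with
$m(U_{0})\le\tau$. For $k\ge1$ put $A_{k}'=A_{k}\setminus A_{0}$. The closures of
the $A_{k}'$ have total measure $1-m(A_{0})<1$, so they have open neighbourhoods
$U_{k}$ with
\begin{equation*}
\sum_{k\ge1}m(U_{k})<1 .
\end{equation*}
We may assume that $U_{k}$ lies within distance $\rho$ of $A_{k}$, for
$0\le k\le K$. For $k\ge1$, let $Z_{k}$ be the set of points within distance
$\rho$ of some circle in $U_{0}\cup U_{k}$. It is covered by the
$3\rho$-neighbourhoods of $q+1$ great circles, so $\mu(Z_{k})\le\epsilon$.

Apply Lemma \ref{lem:spectral} to the pairs $(A_{0},U_{0})$ and
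$(\overline{A_{k}'},U_{k})$. We obtain subspaces $V_{k}$ with projections
$\Pi_{k}$, and $\sum_{k\ge1}\dim V_{k}\le N$ for large $l$. Put
$T_{k}=\Pi_{k}T(A_{k}')\Pi_{k}$ and $Q=I-\Pi_{0}$. Then $0\le T_{k}\le\Pi_{k}$,
and by \eqref{eq:inout}
\begin{equation*}
\sum_{k\ge1}\|T_{k}-T(A_{k}')\|_{1}\le2Ne^{-cl},\qquad
\|QT(A_{0})Q\|\le Ne^{-cl}.
\end{equation*}
Since $T(A_{0})+\sum_{k\ge1}T(A_{k}')=I$, Lemma \ref{lem:naimark} applies with
$\eta=3Ne^{-cl}$. It gives the decomposition
$\Hl=E_{1}\oplus\cdots\oplus E_{K}$.

Property (ii), with a smaller $c$, follows from the description of the unit
vectors of $E_{k}$, together with \eqref{eq:Vsmall} and \eqref{eq:sup}. For (i),
note that for large $l$
\begin{equation*}
\|P_{k}-T(A_{k})\|_{1}\le4\dim V_{0}+Nm(A_{0})+o(1)\le6\tau N .
\end{equation*}
Hence $|\dim E_{k}/N-\pi_{k}|\le6\tau$, and by \eqref{eq:trace},
\begin{equation*}
\bigg|\frac{\tr(P_{k}B_{j})}{N}-\int_{A_{k}}\widehat{b}_{j}\,dm\bigg|
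\le6\tau\|B_{j}\|+o(1).
\end{equation*}
In view of \eqref{eq:equi}, (i) holds once $\tau$ is small enough in terms of
$\epsilon$, $\min_{k}\pi_{k}$ and $\max_{j}\|B_{j}\|$.

It remains to prove (iii). We have
$\int\|P_{k}\varphi_{\gamma}\|^{2}dm=\dim E_{k}/N\ge c$. So for each $k$ the real
or imaginary part $w_{k}$ of some Gaussian beam satisfies
$\|P_{k}w_{k}\|^{2}\ge c/2$. Let $w=\sum_{k}t_{k}w_{k}$, with $t_{k}$ independent
and uniform on $[-1,1]$; then $\|w\|\le K$. Conditioning on all coefficients but
$t_{k}$, we see that
\begin{equation*}
\Pr\left\{\|P_{k}w\|<\frac{\|P_{k}w_{k}\|}{2K}\right\}\le\frac{1}{2K}.
\end{equation*}
Thus some choice of the coefficients avoids all $K$ of these events. Finally, by
\eqref{eq:beam}, $w$ is exponentially small outside the union $Z_{0}$ of the
$\rho'$-neighbourhoods of $K$ great circles. We take $\rho'>0$, independent of
$l$, so small that $\mu(Z_{0})\le\epsilon$, and decrease $c$ once more.
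\end{proof}

\section{Proof of Theorem \ref{thm:S2}}\label{sec:S2}

In this section $d=2$, $l$ is large and even, and all constants are absolute. Let
$K$ be an odd integer with $\sqrt{\log l}\le K\le\sqrt{\log l}+2$, and put
$\delta=l^{-1/K}/16$. Note that $1/\delta$ and $K^{K}$ are both $l^{o(1)}$.

Let $e$ be the north pole, and let $p_{1},\ldots,p_{K}$ be the vertices of a
regular $K$-gon on the equator. Put $q_{j}=e\times p_{j}$ and
$\chi(\alpha)=\max\{0,1-|\alpha|/\delta\}$. We define complex spherical harmonics
of degree $l$ by
\begin{equation*}
W_{j}(x)=\sqrt{\frac{l}{2\pi}}\int_{-\delta}^{\delta}\chi(\alpha)
\left((e\cos\alpha+q_{j}\sin\alpha+ip_{j})\cdot x\right)^{l}d\alpha .
\end{equation*}
Let $r(x)$ be the distance from $x$ to the axis $\R e$, and let $\Omega$ be the
cap $\{x\cdot e>0,\ r(x)\le4\delta\}$.

\begin{lemma}\label{lem:W}
If $r(x)>4\delta$, then $|W_{j}(x)|\le\sqrt{l}\,e^{-l\delta^{2}/8}$ for at least
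one $j$. If $x\in\Omega$, then for all $j$
\begin{equation}\label{eq:W}
W_{j}(x)=\frac{\chi(\beta_{j})}{\sqrt{\cos\tau_{j}}}\,e^{i(l+1/2)\tau_{j}}+O(l^{-1/4}),
\end{equation}
where $\tau_{j}=\arcsin(x\cdot p_{j})$ and
$\tan\beta_{j}=(x\cdot q_{j})/(x\cdot e)$, $|\beta_{j}|<\pi/2$. Moreover, on
$\Omega$,
\begin{equation}\label{eq:resonance}
\Big|(l+1/2)\sum_{j}\tau_{j}\Big|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_{j}(x\cdot q_{j})^{2}=Kr(x)^{2}/2$. So if $r(x)>4\delta$, then
$|x\cdot q_{j}|\ge2\delta$ for some $j$. The linear form in the definition of
$W_{j}$ has squared modulus
$1-((q_{j}\cos\alpha-e\sin\alpha)\cdot x)^{2}$, which is then at most
$1-\delta^{2}/4$. This proves the first claim.

Now let $x\in\Omega$, drop the index $j$, and put $u=\alpha-\beta$, so that
$|u|\le1$. The linear form equals
\begin{equation*}
\cos\tau\cos u+i\sin\tau=e^{i\tau}\left(1-a(1-\cos u)\right),\qquad
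a=e^{-i\tau}\cos\tau ,
\end{equation*}
and its modulus is at most $e^{-cu^{2}}$ for $|u|\le 1$. The function $\chi$ has
Lipschitz constant $1/\delta$. Replacing $\chi(\beta+u)$ by $\chi(\beta)$ on
$[-1,1]$ therefore changes $W_{j}(x)$ by $O(\delta^{-1}l^{-1/2})$. By Laplace's
method,
\begin{equation*}
\int_{-1}^{1}(1-a(1-\cos u))^{l}du=\sqrt{\frac{2\pi}{la}}\,(1+O(1/l)),
\end{equation*}
and \eqref{eq:W} follows.

For odd $n<K$ we have $\sum_{j}(x\cdot p_{j})^{n}=0$, because $\cos^{n}$ is a
trigonometric polynomial none of whose frequencies is divisible by $K$. The
Taylor series of the arcsine contains only odd powers, with coefficients in
$[0,1]$. Hence $|\sum_{j}\tau_{j}|\le2K(4\delta)^{K}=2K4^{-K}/l$ on $\Omega$,
which gives \eqref{eq:resonance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S2}]
Let $f_{0}$ be the isotropic Gaussian harmonic of degree $l$ with unit variance
at each point. Let $z_{1},\ldots,z_{K}$ be standard complex Gaussian variables,
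independent of each other and of $f_{0}$. Consider the random element of $\Hl$
\begin{equation*}
f=f_{0}+\sum_{j}\left(\overline{z_{j}}\,W_{j}+z_{j}\overline{W_{j}}\right).
\end{equation*}
The variance of $f(x)$ is $V(x)=1+2\sum_{j}|W_{j}(x)|^{2}$. Let $Z$ be a standard
real Gaussian variable and $H_{K}$ the Hermite polynomial of degree $K$. For
smooth $\Phi$ with bounded derivatives, repeated Gaussian integration by parts
gives
\begin{equation*}
\E\Big[\Phi(f(x))\prod_{j}z_{j}\Big]
=\E\left[\Phi^{(K)}(f(x))\right]\prod_{j}W_{j}(x)
=\frac{\E\big[\Phi(\sqrt{V(x)}Z)H_{K}(Z)\big]}{V(x)^{K/2}}\prod_{j}W_{j}(x).
\end{equation*}
By approximation, the outer terms are also equal for $\Phi=\sgn$. Since $K$ is
odd, $|\E[\sgn(Z)H_{K}(Z)]|=\sqrt{2/\pi}\,(K-2)!!$. We integrate over $x$ and use
$\E\prod_{j}|z_{j}|\le1$ to obtain
\begin{equation}\label{eq:chaos}
\sup_{g\in\Hl}|\D(g)|\ge\Big|\E\Big[\D(f)\prod_{j}z_{j}\Big]\Big|
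=\sqrt{\frac{2}{\pi}}\,(K-2)!!\,|I|,\qquad
I=\int_{\Sp^{2}}V^{-K/2}\prod_{j}W_{j}\,d\mu .
\end{equation}

We have $V\ge1$ and $|W_{j}|\le\sqrt{V}$ for all $j$. By Lemma \ref{lem:W}, the
region $r>4\delta$ therefore contributes at most $\sqrt{l}\,e^{-l\delta^{2}/8}$
to $I$. The caps $\Omega$ and $-\Omega$ contribute equally, as $l$ is even.

On $\Omega$ we have $|W_{j}|\le2$, so $V\le9K$. There, by \eqref{eq:W} and
\eqref{eq:resonance},
\begin{equation*}
\operatorname{Re}\prod_{j}W_{j}\ge\frac12\prod_{j}\chi(\beta_{j})-CK2^{K}l^{-1/4}.
\end{equation*}
The product on the right is nonnegative. It is at least $2^{-K}$ on the smaller
cap $r\le\delta/4$, where $|\beta_{j}|\le\delta/2$. Consequently, for large $l$,
\begin{equation*}
\operatorname{Re}I\ge c\,\delta^{2}2^{-K}(9K)^{-K/2}-CK2^{K}l^{-1/4}
\ge C^{-K}K^{-K/2}l^{-2/K}.
\end{equation*}
Since $(K-2)!!\ge\sqrt{(K-2)!}\ge C^{-K}K^{K/2}$, it follows from
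\eqref{eq:chaos} that some $g\in\Hl$ has
\begin{equation*}
|\D(g)|\ge C^{-K}l^{-2/K}\ge\exp\big(-C\sqrt{\log l}\,\big).
\end{equation*}
One of $\pm g$ is the required harmonic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} G. Beiner and W. Verreault, \emph{Failure of $L^{p}$ symmetry of
zonal spherical harmonics}, J. Spectr. Theory 13 (2023), 383--394.

\bibitem{BGS} G. Blum, S. Gnutzmann and U. Smilansky, \emph{Nodal domains
statistics: a criterion for quantum chaos}, Phys. Rev. Lett. 88 (2002), 114101.

\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"{o}dinger operators}, Comm. Math. Phys. 34
(1973), 251--270.

\bibitem{DF} H. Donnelly and C. Fefferman, \emph{Nodal sets of eigenfunctions on
Riemannian manifolds}, Invent. Math. 93 (1988), 161--183.

\bibitem{Hor} L. H\"{o}rmander, \emph{Linear Partial Differential Operators},
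Springer, 1963.

\bibitem{JN} D. Jakobson and N. Nadirashvili, \emph{Quasi-symmetry of $L^{p}$
norms of eigenfunctions}, Comm. Anal. Geom. 10 (2002), 397--408.

\bibitem{JZ} D. Jakobson and S. Zelditch, \emph{Classical limits of
eigenfunctions for some completely integrable systems}, in Emerging Applications
of Number Theory, IMA Vol. Math. Appl. 109, Springer, 1999, 329--354.

\bibitem{KWY} P. Kurlberg, I. Wigman and N. Yesha, \emph{The defect of toral
Laplace eigenfunctions and arithmetic random waves}, Nonlinearity 34 (2021);
arXiv:2006.11644.

\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, American
Mathematical Society, 2001.

\bibitem{MW} D. Marinucci and I. Wigman, \emph{The defect variance of random
spherical harmonics}, J. Phys. A 44 (2011), 355206.

\bibitem{MW2} D. Marinucci and I. Wigman, \emph{On nonlinear functionals of
random spherical eigenfunctions}, Comm. Math. Phys. 327 (2014), 849--872.

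\bibitem{MT1} \'{A}. D. Mart\'{\i}nez and F. Torres de Lizaur,
\emph{Distribution symmetry of toral eigenfunctions}, Rev. Mat. Iberoam. 38
(2022), 1371--1382.

\bibitem{MT2} \'{A}. D. Mart\'{\i}nez and F. Torres de Lizaur, \emph{Sign
equidistribution of Legendre polynomials}, arXiv:2205.14493.

\bibitem{MuW} S. Muirhead and I. Wigman, \emph{Sign-balance of random Laplace
eigenfunctions}, arXiv:2604.22567.

\bibitem{NPS} F. Nazarov, L. Polterovich and M. Sodin, \emph{Sign and area in
nodal geometry of Laplace eigenfunctions}, Amer. J. Math. 127 (2005), 879--910.

\bibitem{OAI} OpenAI, \emph{Smooth counterexamples to Yau's nodal upper bound in
dimensions three and four}, preprint (2026), github.com/openai/math.

\bibitem{Rossi} M. Rossi, \emph{The defect of random hyperspherical harmonics},
J. Theoret. Probab. 32 (2019), 2135--2165.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American
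Mathematical Society, 1975.

\bibitem{VdK} J. M. VanderKam, \emph{$L^{\infty}$ norms and quantum ergodicity on
the sphere}, Internat. Math. Res. Notices (1997), 329--347.

\bibitem{Zel} S. Zelditch, \emph{Quantum ergodicity on the sphere}, Comm. Math.
Phys. 146 (1992), 61--71.

\end{thebibliography}

\end{document}
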